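\documentclass[letterpaper]{amsart}
\usepackage[left=1.3in,right=1.3in,top=1in,bottom=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SB}{SB}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hoh}{H}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Oscr}{\mathscr{O}}
\newcommand{\Mrm}{\mathrm{M}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
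\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{A transfer principle for the indices of Brauer classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Brauer group of a connected locally ringed topos embeds in the Brauer group of a field with all indices preserved, compatibly with restriction and corestriction along finite covers. We also determine exactly which index functions occur. This extends the prime decomposition theorem of Antieau and Williams from one relation among indices to all of them.

\vspace{10pt}
\paragraph{Mathematics Subject Classification 2020.} Primary: 14F22, 16K50.
\end{abstract}

\maketitle

\section{Introduction}

A class $\alpha$ in the Brauer group of a field contains exactly one division algebra, and the degree of that algebra is the \emph{index} $\ind(\alpha)$. The indices of different classes are tied together in many ways. For instance, $\ind(\alpha+\beta)$ divides $\ind(\alpha)\ind(\beta)$, with equality when the two factors are coprime. The usual proofs of such facts rest on Wedderburn's theorem and on splitting fields; see \cite[Section 4.5]{GS}.

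Neither tool is available over a scheme, a topological space or, more generally, a connected locally ringed topos $X$. There an Azumaya algebra of degree $n$ is an algebra locally isomorphic to $\Mrm_n(\Oscr_X)$. The classes of these algebras form a subgroup $\Br(X)\subseteq\Hoh^2(X,\Gm)$ \cite[V.4]{Giraud}, and $\ind(\alpha)$ is the greatest common divisor of the degrees of the algebras of class $\alpha$. An Azumaya algebra need not be a tensor product of algebras of prime-power degree \cite{AW1}. Nevertheless, building on \cite{AW2} and answering a question of Gille and Szamuely, Antieau and Williams showed that some of the relations among indices survive.

\begin{theorem}[{\cite[Theorems 3 and 4]{AW3}}]\label{thm:aw}
Let $X$ be a connected locally ringed topos. If $\alpha\in\Br(X)$ has primary components $\alpha_1,\dots,\alpha_t$, then $\ind(\alpha)=\prod_i\ind(\alpha_i)$. Moreover, $\ind(m\alpha)$ divides $\ind(\alpha)/\gcd(m,\ind(\alpha))$.
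\end{theorem}

For the multiples of a single class there is nothing more to say, because of a construction of Schofield and Van den Bergh.

\begin{theorem}[\cite{SV}]\label{thm:sv}
Given a prime $p$ and integers $e_0>e_1>\dots>e_r=0$, there is a Brauer class $\alpha$ over some field with $\ind(p^i\alpha)=p^{e_i}$ for $0\le i\le r$.
\end{theorem}

These results leave open the relations among several classes, and among classes on different covers of $X$. We determine all such relations, and show that they are the same for topoi as for fields.

Let $\Pi$ be a profinite group. A \emph{$\Pi$-set} will be a finite set with a continuous action. A \emph{$\Pi$-cover} of $X$ is a compatible system of connected torsors under the finite quotients of $\Pi$; the main example is the universal profinite cover. It attaches to each $\Pi$-set $S$ a finite locally constant cover $X_S\to X$, which is connected if $S$ is transitive. We write $X_H$ for $X_{\Pi/H}$. A $\Pi$-cover of a field $k$ is a Galois extension with group $\Pi$. It induces one on every regular extension $K/k$, and we write $K_S$ for the resulting \'etale algebras. Every field has an extension which admits a $\Pi$-cover \cite{Waterhouse}.

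\begin{theorem}\label{thm:transfer}
Let $X$ be a connected locally ringed topos and let $k$ be any field. There are a regular extension $K/k$ and an injective homomorphism $\theta\colon\Br(X)\to\Br(K)$ such that
\[\ind(\theta(\alpha))=\ind(\alpha)\qquad\text{for all }\alpha\in\Br(X).\]
If $X$ and $k$ are given $\Pi$-covers, then $K$ can be chosen so that there are such embeddings $\Br(X_S)\to\Br(K_S)$ for all transitive $\Pi$-sets $S$, commuting with all restrictions and corestrictions.
\end{theorem}

Thus, consider any statement which says that if some Brauer classes, together with their restrictions and corestrictions, satisfy given linear equations, then their indices satisfy a given condition. If it is true over fields, even just over those of one characteristic, it is true in every connected locally ringed topos. Theorem~\ref{thm:aw} is an instance.

We prove Theorem~\ref{thm:transfer} by finding a complete list of relations. A \emph{cohomological Mackey functor} $B$ assigns an abelian group $B(S)$ to each $\Pi$-set and a homomorphism $\phi^*\colon B(T)\to B(S)$ to each $\Pi$-linear map $\phi\colon\ZZ[S]\to\ZZ[T]$, functorially and additively in $\phi$. This is Yoshida's form of the definition \cite{Yoshida}. A map $q\colon S\to T$ of $\Pi$-sets gives the restriction $q^*$. Its transpose $t\mapsto\sum_{q(s)=t}s$ gives the corestriction $q_*\colon B(S)\to B(T)$.

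An \emph{index system} is a cohomological Mackey functor $B$ with a function $f\colon B(S)\to\ZZ_{>0}$ for each transitive $S$, subject to the following conditions. In the last two, $q$ is any map of transitive $\Pi$-sets and $d$ is its degree.
\begin{itemize}
\item[(I1)] $f(a)=1$ if and only if $a=0$;
\item[(I2)] $f(a+b)\mid f(a)f(b)$;
\item[(I3)] $f(ma)\mid f(a)/\gcd(m,f(a))$ for all $m\in\ZZ$;
\item[(I4)] $f(q^*b)\mid f(b)\mid d\,f(q^*b)$;
\item[(I5)] $f(q_*a)\mid f(a)^d$.
\end{itemize}
When $\Pi$ is trivial, an index system is just an abelian group with a function satisfying (I1)--(I3). All five conditions are classical for the index over a field. The point is that there are no others.

\begin{theorem}\label{thm:fields}
Let $(B,f)$ be an index system for $\Pi$, and let $k$ be a field with a $\Pi$-cover. There are a regular extension $K/k$ and an injective morphism of Mackey functors $\theta\colon B\to\Br(K_\bullet)$ with $\ind\circ\,\theta=f$.
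\end{theorem}

One cannot ask for $\theta$ to be bijective in Theorems \ref{thm:transfer} and \ref{thm:fields}, since $\ZZ/3$ is not the Brauer group of any field \cite{Merk83}. Over more general bases this obstruction disappears.

\begin{theorem}\label{thm:exact}
Let $\Pi$ be a profinite group.
\begin{enumerate}
\item Up to isomorphism, the index systems for $\Pi$ are exactly the pairs $(\Br(X_\bullet),\ind)$, where $X$ is a connected locally ringed topos with a $\Pi$-cover. One may take $X$ to be an integral affine $\CC$-scheme.
\item If $\Pi$ and all the groups $B(S)$ are finite, then an index system $(B,f)$ is realized by the universal cover of a smooth projective complex variety with fundamental group $\Pi$. The variety can be chosen so that its underlying complex manifold and topological space also realize $(B,f)$.
\end{enumerate}
\end{theorem}

So no further relations appear if one restricts attention to projective varieties, to complex manifolds or to finite CW complexes.

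The proof of Theorem~\ref{thm:fields} follows the method of generic algebras and generic splitting used in \cite{SV}. The index computation in Proposition~\ref{prop:generic} belongs to the theory of index reduction, developed for Weil restrictions of Severi--Brauer varieties by Saltman \cite{Saltman} and for flag varieties by Merkurjev, Panin and Wadsworth \cite{MPW}. We prove what we need directly with twisted sheaves, in the spirit of Krashen and Lieblich \cite{KL}. The Mackey structure on Brauer groups of schemes was studied by Nakaoka \cite{Nakaoka}. To our knowledge, the completeness of (I1)--(I5) has not been established before, even for fields.

\section{Proof of Theorem~\ref{thm:transfer} assuming Theorem~\ref{thm:fields}}

We begin with a formula valid in any cohomological Mackey functor. An element $x=\sum x_ss\in\ZZ[S]^H$ is the same as a $\Pi$-linear map $\ZZ[\Pi/H]\to\ZZ[S]$. It therefore sends $a\in B(S)$ to an element $x^*a\in B(\Pi/H)$. For $s\in S$, let $H_s$ be its stabilizer in $H$, let $p_s\colon\Pi/H_s\to S$ be the map $gH_s\mapsto gs$, and let $q_s\colon\Pi/H_s\to\Pi/H$ be the projection. The transpose of $q_s$ followed by $p_s$ sends the trivial coset to the sum of the orbit $Hs$. Hence
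\begin{equation}\label{eq:orbits}
x^*a=\sum_{s\in H\backslash S}(q_s)_*\,p_s^*(x_sa),
\end{equation}
where $s$ runs over representatives of the $H$-orbits.

Recall that an \emph{$\alpha$-twisted bundle} is a finite locally free sheaf on a $\Gm$-gerbe of class $\alpha$, on which $\Gm$ acts by scalars. There is one of rank $n>0$ if and only if $\alpha$ is the class of an Azumaya algebra of degree $n$. In one direction one takes endomorphisms, and in the other one takes the tautological bundle on the gerbe of trivializations of the algebra \cite[V.4]{Giraud}. The use of exterior powers in the next proof comes from \cite{AW2,AW3}, but we do not need Theorem~\ref{thm:aw}.

\begin{proposition}\label{prop:axioms}
If $X$ is a connected locally ringed topos with a $\Pi$-cover, then $(\Br(X_\bullet),\ind)$ is an index system.
\end{proposition}

\begin{proof}
The groups $\Hoh^2(X_S,\Gm)=\Ext^2_X(\ZZ[X_S],\Gm)$ form a cohomological Mackey functor. In it, $q^*$ is pullback and $q_*$ is induced by the product of units over the fibres of $X_S\to X_T$.

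Let $q\colon S\to T$ be a map of transitive $\Pi$-sets of degree $d$, and let $A$ be an Azumaya algebra of degree $n$ on $X_S$. Locally on $X_T$ it is a $d$-tuple of algebras $A_i$, and the products $\bigotimes_iA_i$ glue to an Azumaya algebra $A'$ of degree $n^d$ on $X_T$. The tuples of trivializations $A_i\cong\End(E_i)$ form a gerbe on $X_T$, banded by the direct image of $\Gm$, whose class corresponds to $[A]$. Sending $(E_i)$ to $\bigotimes_iE_i$ maps this gerbe to the gerbe of trivializations of $A'$, and induces the product map on bands. So $[A']=q_*[A]$. This proves (I5). By \eqref{eq:orbits}, it also shows that the groups $\Br(X_S)$ form a subfunctor.

A $\beta$-twisted bundle on $X_T$ pulls back to a $q^*\beta$-twisted bundle of the same rank. A $q^*\beta$-twisted bundle of rank $n$ pushes forward to a $\beta$-twisted bundle of rank $dn$. This gives (I4), and tensor products give (I2).

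Now let $E$ be an $\alpha$-twisted bundle of rank $n>0$. Its determinant is an $n\alpha$-twisted line bundle, so $n\alpha=0$. Therefore $\ind(\alpha)\alpha=0$. This gives (I1), and reduces (I3) to the case $m>0$.

Let $\ell$ be a prime. If $i_1+\dots+i_j=\ell$, then $\bigwedge^{i_1}E\otimes\dots\otimes\bigwedge^{i_j}E$ is $\ell\alpha$-twisted, so $\ind(\ell\alpha)$ divides $\binom n{i_1}\cdots\binom n{i_j}$. Write the power sum $z_1^\ell+\dots+z_n^\ell$ as an integer polynomial in the elementary symmetric functions, and set every $z_i$ equal to $1$. This expresses $n$ as an integer combination of the products above. Thus $\ind(\ell\alpha)\mid n$. If $\ell\mid n$, then $\binom n\ell=\frac n\ell\binom{n-1}{\ell-1}$ and the last factor is prime to $\ell$. In this case $\ind(\ell\alpha)$ divides $\gcd(n,\binom n\ell)=n/\ell$.

Varying $E$, we find that $\ind(\ell\alpha)$ divides $\ind(\alpha)$, and that it divides $\ind(\alpha)/\ell$ when $\ell\mid\ind(\alpha)$. Applying this to the prime factors of $m$ in turn proves (I3).
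\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer} assuming Theorem~\ref{thm:fields}]
Apply Theorem~\ref{thm:fields} to the index system of Proposition~\ref{prop:axioms}. For the first assertion, take $\Pi$ to be trivial.
\end{proof}

\section{Proof of Theorem~\ref{thm:fields}}\label{sec:fields}

We present $B$ by generators and relations, realize the generators by generic algebras, and impose the relations by generic splitting. The task is to show that no index drops further than (I1)--(I5) require.

We first treat finitely many generators and relations. Fix a finite group $\Gamma$, two $\Gamma$-sets $S$ and $T$, a $\Gamma$-linear map $\rho\colon\ZZ[T]\to\ZZ[S]$, and positive integers $(n_s)_{s\in S}$ which are constant on orbits. For $y\in\ZZ[S]$, a subgroup $H\subseteq\Gamma$ and $x\in\ZZ[S]^H$, put
\[
N(y)=\prod_{s\in S}\frac{n_s}{\gcd(n_s,y_s)},\qquad
D_H(x)=\gcd_{\lambda\in\ZZ[T]}\ [H:H_\lambda]\,N(x+\rho\lambda).
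\]
Here $H_\lambda$ is the stabilizer of $\lambda$ in $H$.

\begin{lemma}\label{lem:upper}
Let $(B,f)$ be an index system for $\Gamma$, and let $a\in B(S)$ satisfy $\rho^*a=0$. Suppose that, for each $s$, the value of $f$ on the component of $a$ at the orbit $\Gamma s$ divides $n_s$. Then $f(x^*a)\mid D_H(x)$ for all $H$ and all $x\in\ZZ[S]^H$.
\end{lemma}

\begin{proof}
By (I3), (I4) and (I5), the value of $f$ on the term of \eqref{eq:orbits} indexed by $s$ divides $(n_s/\gcd(n_s,x_s))^{|Hs|}$. So $f(x^*a)\mid N(x)$ by (I2).

Apply this to the subgroup $H_\lambda$ and the element $x+\rho\lambda$. Since $\rho^*a=0$, the element $(x+\rho\lambda)^*a$ is the restriction of $x^*a$ to $\Gamma/H_\lambda$. By (I4), $f(x^*a)$ divides $[H:H_\lambda]N(x+\rho\lambda)$.
\end{proof}

We will attain this bound with two constructions. Let $X$ be a smooth connected quasi-projective scheme over a field $k$, with a connected $\Gamma$-torsor $\tilde X\to X$. Thus $X_S=(\tilde X\times S)/\Gamma$ and $X_H=\tilde X/H$.

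\medskip
\paragraph{Adding generators}
Suppose we are given, for each $n$, a smooth geometrically connected quasi-projective $k$-variety $Z_n$ with a $\PGL_n$-torsor. Put
\[\tilde X'=\tilde X\times\prod_{s\in S}Z_{n_s},\qquad X'=\tilde X'/\Gamma,\]
where $\Gamma$ acts on $\tilde X$ and permutes the other factors. Let $\zeta_s\in\Br(\tilde X')$ be the class of the torsor on the $s$th factor. Pulling back the torsors along the evaluation map $(z,s)\mapsto z_s$ gives an Azumaya algebra on $X'_S$. It has degree $n_s$ over the orbit of $s$, and we call its class $\alpha$. For $x\in\ZZ[S]^H$, the pullback of $x^*\alpha$ to $\tilde X'$ is $\sum_sx_s\zeta_s$.

\medskip
\paragraph{Adding relations}
Let $C$ be an Azumaya algebra on $X_T$. For $t\in T$, let $C_t$ be its pullback to $\tilde X\times\{t\}$, and write $e_t+1$ for the degree of $C_t$. Let $\tilde Y$ be the fibre product over $\tilde X$ of the Severi--Brauer schemes $\SB(C_t)$, and put $Y=\tilde Y/\Gamma$. This is the Weil restriction of $\SB(C)$ along $X_T\to X$. It is smooth and projective over $X$, with geometric fibres $\prod_t\PP^{e_t}$. Since $Y_T$ maps to $\SB(C)$, the class of $C$ vanishes on $Y_T$.

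We fix conventions so that $\Oscr(1)$ on $\SB(C_t)$ is $[C_t]$-twisted. Each $\lambda\in\ZZ[T]$ then gives a line bundle $\Oscr(\lambda)$ on $\tilde Y$, twisted by $\sum_t\lambda_t[C_t]$.

\medskip
Both constructions turn disjoint unions of $\Gamma$-sets into fibre products over $X$. If $X$ has a $\Pi$-cover, they do not depend on the finite quotient $\Gamma$ used to perform them.

For the rest of this section, $Z_n$ is the smooth affine variety $\SL_{n^2}/\PGL_n$ with its tautological torsor. Here $\PGL_n$ is embedded by its action on $\Mrm_n$. The next lemma is a case of Merkurjev's computation of the indices of generic Tits algebras \cite{Merk96}. We include a proof.

\begin{lemma}\label{lem:independent}
Over any field $k$, the index of $\sum_sy_s\zeta_s$ over the function field of $\prod_sZ_{n_s}$ is divisible by $N(y)$.
\end{lemma}

\begin{proof}
Let $r$ be the index. A twisted vector space of rank $r$ at the generic point extends to a twisted coherent sheaf. Such a sheaf is a coherent sheaf on $\prod_s\SL_{n_s^2}$ which is equivariant for $G=\prod_s\GL_{n_s}$, and on which the centre $\Gm^S$ acts by the character $y$. (The sign convention does not matter, since $N(-y)=N(y)$.)

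Dividing the first row of a matrix by its determinant gives a $G$-equivariant surjection from $U=\prod_s\GL_{n_s^2}$ to $\prod_s\SL_{n_s^2}$. Pull the sheaf back to $U$, which is an affine open subset of the representation $V=\prod_s\Mrm_{n_s^2}$ of $G$. Choose a finite-dimensional $G$-stable space of sections generating the pullback, and let $M$ be the $k[V]$-module that it generates. Then $M$ is finitely generated and equivariant, of generic rank $r$. The centre of $G$ acts trivially on $V$. So the groups $\Tor_i^{k[V]}(M,k)$, taken at the origin, are representations of $G$ with central character $y$. The alternating sum of their dimensions is $r$.

It remains to see that $N(y)$ divides the dimension of any such representation. Its weights fall into orbits under the Weyl group, and each orbit is a product $\prod_sO_s$ of orbits $O_s\subset\ZZ^{n_s}$ of symmetric groups. The sum of the weights in $O_s$ has the form $(c,\dots,c)$, so $n_sc=|O_s|\,y_s$. Hence $n_s/\gcd(n_s,y_s)$ divides $|O_s|$.
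\end{proof}

\begin{proposition}\label{prop:generic}
Let $k$ be a field with a $\Gamma$-cover. Add generators to $X=\Spec k$, and let $F$ be the function field of $X'$. Let $C$ be an Azumaya $F_T$-algebra of class $\rho^*\alpha$, let $Y$ be the $F$-variety obtained by adding these relations, and let $K=F(Y)$. Then, for all $H\subseteq\Gamma$ and $x\in\ZZ[S]^H$, the index of $x^*\alpha$ over $K_H$ equals $D_H(x)$.
\end{proposition}

\begin{proof}
Let $r$ be this index. It divides $D_H(x)$ by Proposition~\ref{prop:axioms} and Lemma~\ref{lem:upper}. For the converse, choose an $x^*\alpha$-twisted coherent sheaf $E$ of generic rank $r$ on $Y_H$, and pull it back to $\tilde Y$. The variety $\tilde Y$ is projective over the function field $\tilde F$ of $\tilde X'$.

The sheaf $E\otimes\Oscr(\lambda)$ is twisted by the class $\sum_s(x+\rho\lambda)_s\zeta_s\in\Br(\tilde F)$. Its cohomology groups are twisted vector spaces over $\tilde F$ for the same class. Let $\chi(\lambda)$ be the alternating sum of their ranks. By Lemma~\ref{lem:independent}, applied over the $\Gamma$-extension of $k$, the integer $\chi(\lambda)$ is divisible by $N(x+\rho\lambda)$.

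Over an algebraic closure of $\tilde F$, the function $\chi$ is the Hilbert polynomial of an ordinary coherent sheaf of rank $r$ on $\prod_t\PP^{e_t}$. In the Grothendieck group of this variety, $\prod_t([\Oscr_t(1)]-1)^{e_t}$ is the class of a point. Multiplying by $[E]$ and taking Euler characteristics gives
\[
r=\sum_{0\le\lambda_t\le e_t}m_\lambda,\qquad\text{where}\quad
m_\lambda=\chi(\lambda)\prod_{t\in T}(-1)^{e_t-\lambda_t}\binom{e_t}{\lambda_t}.
\]

An element $h\in H$ acts semilinearly on $\tilde Y$. It preserves $E$ and carries $\Oscr(\lambda)$ to $\Oscr(h\lambda)$, so $m_{h\lambda}=m_\lambda$. The orbit of $\lambda$ therefore contributes $[H:H_\lambda]m_\lambda$ to the sum. This is a multiple of $[H:H_\lambda]N(x+\rho\lambda)$, and hence of $D_H(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fields}]
Let $(H_i,a_i)_{i\in I}$ list all pairs consisting of an open subgroup of $\Pi$ and an element $a_i\in B(\Pi/H_i)$. Put $S_i=\Pi/H_i$ and $\Sigma=\coprod_iS_i$, and let $n_s=f(a_i)$ for $s\in S_i$. Each $x\in\ZZ[\Sigma]^H$ is supported on finitely many $S_i$, so the family $a=(a_i)$ gives an element $x^*a\in B(\Pi/H)$. Every element of $B(\Pi/H)$ has this form. Let $(H'_j,x_j)_{j\in J}$ list all pairs with $x_j\in\ZZ[\Sigma]^{H'_j}$ and $x_j^*a=0$.

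For each finite subset of $I$, add the corresponding generators to $\Spec k$. Let $F$ be the union of the resulting function fields. It carries a family $\alpha=(\alpha_i)$ of classes $\alpha_i\in\Br(F_{S_i})$ with $\ind(\alpha_i)\mid f(a_i)$. For $j\in J$, choose a central simple algebra $C_j$ of class $x_j^*\alpha$. Let $Y_j$ be the $F$-variety obtained by adding this relation, and let $K$ be the union of the function fields of the finite products of the $Y_j$. All these varieties are geometrically integral, so $K/k$ is regular. Over $K$, the rule
\[\theta(x^*a)=x^*\alpha\]
is well defined. It is a morphism of Mackey functors, and $\ind(\theta(b))\mid f(b)$ because every $b$ is one of the $a_i$.

Conversely, let $b=x^*a\in B(\Pi/H)$, and let $A$ be a central simple $K_H$-algebra of class $\theta(b)$. The algebra $A$ and the equality $[A]=x^*\alpha$ are defined using only the $Y_j$ for $j$ in a finite set $J_0$. These data, the algebras $C_j$ and the equalities $[C_j]=x_j^*\alpha$ for $j\in J_0$ are in turn defined using only a finite set $I_0\subseteq I$. Put $S=\coprod_{I_0}S_i$ and $T=\coprod_{J_0}\Pi/H'_j$, and let $\rho$ be given by the $x_j$. Choose a finite quotient $\Gamma$ through which $\Pi$ acts on $S$, $T$ and $\Pi/H$. Lemma~\ref{lem:upper} and Proposition~\ref{prop:generic} give
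\[f(b)\mid D_H(x)\mid\deg(A).\]
Therefore $\ind(\theta(b))=f(b)$. By (I1), $\theta$ is injective.
\end{proof}

\section{Proof of Theorem~\ref{thm:exact}}

We now perform the same constructions over $\CC$ without passing to function fields. We must show that they create no unwanted Brauer classes, and that the lower bound on the index holds topologically.

Call a smooth quasi-projective complex variety $Z_n$ with a $\PGL_n$-torsor \emph{suitable} if it is simply connected and has a line bundle $L$ such that the boundary map
\[\pi_2(Z_n)\longrightarrow\pi_1(\PGL_n\times\Gm)=\ZZ/n\oplus\ZZ\]
is injective, with image containing $\ZZ/n$. Let $\xi_n\in\Hoh^2(Z_n,\QQ/\ZZ)$ be the image of the obstruction to lifting the torsor to $\SL_n$. For suitable $Z_n$, the group $\Hoh^2(Z_n,\QQ/\ZZ)=\Hom(\pi_2(Z_n),\QQ/\ZZ)$ is generated by $\xi_n$ and $c_1(L)\otimes\QQ/\ZZ$.

The affine variety $\SL_{n^2}/\PGL_n$ is suitable, with $L$ trivial, because $\SL_{n^2}(\CC)$ is $2$-connected. For a projective example we use the Godeaux--Serre construction \cite{Serre}, in the form given for reductive groups by Ekedahl \cite{Ekedahl}.

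\begin{lemma}\label{lem:projective}
For each $n$ there is a suitable projective variety $Z_n$.
\end{lemma}

\begin{proof}
Let $m=2n^2+2$, and let $\PGL_n\times\Gm\subseteq\GL(\Mrm_n)$ act on $V=\Mrm_n^m$ by conjugation and scaling. The tuples which span $\Mrm_n$ form an open set $V^\circ$ on which the action is free. Its complement has codimension $m-n^2+1$, so $V^\circ$ is $2$-connected.

The set $V^\circ$ is the union of the non-vanishing loci of the maximal minors, and these are $\PGL_n$-invariant. Hence $V^\circ$ is a $(\PGL_n\times\Gm)$-torsor over a smooth open subset $U$ of the projective quotient $\PP(V)/\!/\PGL_n$. It follows that $U$ is simply connected and $\pi_2(U)=\ZZ/n\oplus\ZZ$. The complement of $U$ has codimension at least $(m-n^2+1)-(n^2-1)=4$.

A general linear section $Z_n$ of dimension $3$ is therefore smooth, projective and contained in $U$. By the Lefschetz theorem for smooth quasi-projective varieties \cite[Part II, 1.2]{GM}, the inclusion of a general linear section of dimension $3$ induces isomorphisms on $\pi_i$ for $i\le2$.
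\end{proof}

\begin{lemma}\label{lem:onto}
Let $X$ be a smooth connected quasi-projective complex variety with a $\Gamma$-cover, and let $H\subseteq\Gamma$.
\begin{enumerate}
\item If $X'$ is obtained by adding generators using suitable $Z_n$, then $\pi_1(X')=\pi_1(X)$. The group $\Br(X'_H)$ is generated by the image of $\Br(X_H)$ and the classes $x^*\alpha$ for $x\in\ZZ[S]^H$.
\item If $Y$ is obtained by adding relations to $X$, then $\pi_1(Y)=\pi_1(X)$ and $\Br(X_H)\to\Br(Y_H)$ is onto. The same holds for any affine-space bundle over $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Brauer group of a smooth quasi-projective complex variety is the quotient of $\Hoh^2(-,\QQ/\ZZ)$ by $\Pic(-)\otimes\QQ/\ZZ$. This follows from the Kummer sequence, the comparison theorem and Gabber's theorem; see \cite[Chapter 4]{CTS}.

Both constructions give topological fibre bundles with simply connected fibre $\Phi$. So they preserve $\pi_1$. By the Serre spectral sequence, a class in $\Hoh^2(-,\QQ/\ZZ)$ which vanishes on $\Phi$ comes from the base. The monodromy over $X_H$ acts on $\Hoh^2(\Phi,\QQ/\ZZ)$ through $H$, by permuting the summands that come from the factors of $\Phi$. It suffices to lift generators of the invariants to classes whose images in the Brauer group are of the stated kind.

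In (1), the invariants are generated by the sums over an $H$-orbit $\Omega\subseteq S$ of the copies of $\xi_n$, and of the copies of $c_1(L)\otimes c$ for $c\in\QQ/\ZZ$. Let $\xi\in\Hoh^2(X'_S,\QQ/\ZZ)$ be pulled back from the $\xi_n$ by the evaluation map. The first sum is the restriction of $x^*\xi$ for $x=\sum_{s\in\Omega}s$, and $x^*\xi$ maps to $x^*\alpha$. The second sum comes from $\Pic(X'_H)\otimes\QQ/\ZZ$, since the tensor product over $\Omega$ of the copies of $L$ descends to $X'_H$.

In (2), the invariants are generated by the $\QQ/\ZZ$-multiples of the sums of the hyperplane classes over $H$-orbits $\Omega\subseteq T$. The tensor product of the relative canonical bundles of the $\SB(C_t)$, for $t\in\Omega$, descends to $Y_H$. Its class restricts to $-(e_t+1)$ times that sum. As $\QQ/\ZZ$ is divisible, every invariant comes from $\Pic(Y_H)\otimes\QQ/\ZZ$. Finally, an affine-space bundle is a homotopy equivalence, so it induces a surjection on Brauer groups.
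\end{proof}

The next result is the topological counterpart of Proposition~\ref{prop:generic}. Integrality of twisted Chern characters is a familiar source of lower bounds for the index; see for instance \cite{dJP}.

\begin{proposition}\label{prop:top}
Let $X'$ be as in Lemma~\ref{lem:onto}(1), and let $Y$ be obtained from $X'$ by adding relations with $[C]=\rho^*\alpha$. For $x\in\ZZ[S]^H$, the rank of every topological $x^*\alpha$-twisted bundle on $Y_H$ is divisible by $D_H(x)$.
\end{proposition}

\begin{proof}
Let $M_n=S^2\cup_ne^3$ be the Moore space. Since $Z_n$ is suitable, there is a map $M_n\to Z_n$ such that $\xi_n$ takes the value $1/n$ on $S^2$. Choosing a point of $\tilde X$, we obtain a map from $W=\prod_sM_{n_s}$ to $\tilde X'$.

We claim that if a $\PGL_r$-bundle $P$ on $W$ has Brauer class $\sum_sy_s\zeta_s$, then $N(y)\mid r$. The reduced rational cohomology of $W$ vanishes, so $\Hoh^2(W,\QQ/\ZZ)\to\Hoh^3(W,\ZZ)$ is injective. Hence the obstruction to lifting $P$ to $\SL_r$ takes the value $y_s/n_s\in\QQ/\ZZ$ on the $s$th sphere.

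The subspace $Q=\prod_sS^2$ of $W$ has no odd cohomology, so $P|_Q$ is the projectivization of a vector bundle $E'$. Let $u_s\in\Hoh^2(Q,\ZZ)$ be the standard generators, and write $c_1(E')/r=\sum_s\tau_su_s$. Then $\tau_s\equiv\pm y_s/n_s$ modulo $\ZZ$. The class $\ch(E')\exp(-c_1(E')/r)$ is a rational characteristic class of $P$. It is therefore restricted from $W$, and so equals $r$. Thus
\[\ch(E')=r\prod_s(1+\tau_su_s).\]
Chern characters on $Q$ are integral, so $r\prod_{s\in S'}\tau_s\in\ZZ$ for every subset $S'\subseteq S$. Given a prime $p$, take $S'=\{s:v_p(\tau_s)<0\}$. This gives $v_p(r)\ge v_p(N(y))$ and proves the claim.

Now let $E$ be a twisted bundle on $Y_H$ as in the statement. We use twisted $K$-theory. For a compact space and the class of an Azumaya algebra, its degree-zero part is the Grothendieck group of twisted bundles \cite{DK,Karoubi}. On $\tilde Y\times_{\tilde X'}W$ we can write
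\[[E]=\sum_{0\le\lambda_t\le e_t}\kappa_\lambda\cdot[\Oscr(-\lambda)],\]
where $\kappa_\lambda$ lies in the $K$-theory of $W$ twisted by $\sum_s(x+\rho\lambda)_s\zeta_s$. This is the Leray--Hirsch theorem: over a cell the twists are trivial and the $\Oscr(-\lambda)$ form a basis, and the general case follows by Mayer--Vietoris and induction on the cells of $W$. Let $m_\lambda$ be the rank of $\kappa_\lambda$. By the claim, $N(x+\rho\lambda)\mid m_\lambda$.

The twist of $E$ comes from the base, so $E$ restricts to an ordinary bundle on each fibre of $\tilde Y\to\tilde X'$. The coefficients of this bundle in the basis $[\Oscr(-\lambda)]$ are locally constant on $\tilde X'$, which is connected. They therefore equal the $m_\lambda$ on every fibre. Since $E$ comes from $\tilde Y/H$, it follows that $m_{h\lambda}=m_\lambda$ for $h\in H$. The rank of $E$ is $\sum_\lambda m_\lambda$, and each $H$-orbit contributes a multiple of $D_H(x)$.
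\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
We prove (2) first, with $\Gamma=\Pi$. By \cite{Serre}, $\Gamma$ acts freely on a smooth projective complete intersection of dimension $3$. By the Lefschetz theorem, this threefold is simply connected and has trivial Brauer group. The Brauer group of its quotient by a subgroup $H$ is then killed by $|H|$, and so is finite by the Kummer sequence. Add relations to the quotient by $\Gamma$ so as to kill all these classes, for all $H$. By Lemma~\ref{lem:onto}(2), we obtain a smooth projective variety $X$ with $\pi_1(X)=\Gamma$ and $\Br(X_H)=0$ for every $H$.

The set $\Sigma$ in the proof of Theorem~\ref{thm:fields} is now finite, and we take $S=\Sigma$. For each $H$, choose finitely many generators of $\{x\in\ZZ[S]^H:x^*a=0\}$, and assemble them into a map $\rho\colon\ZZ[T]\to\ZZ[S]$. Add generators to $X$ using the varieties of Lemma~\ref{lem:projective}, and then add relations with $[C]=\rho^*\alpha$. The result is a smooth projective variety $Y$ with $\pi_1(Y)=\Gamma$. The rule $\theta(x^*a)=x^*\alpha$ gives morphisms
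\[B\xrightarrow{\ \theta\ }\Br(Y_\bullet)\longrightarrow\Br(Y^{\mathrm{an}}_\bullet)\longrightarrow\Br(Y^{\mathrm{top}}_\bullet).\]

The first is onto by Lemma~\ref{lem:onto}, and the second by GAGA. The third is onto because a topological Brauer class is a torsion class in $\Hoh^3(-,\ZZ)$, and so lifts to $\Hoh^2(-,\QQ/\ZZ)$. For $b=x^*a$, Lemma~\ref{lem:upper} and Proposition~\ref{prop:top} give
\[f(b)\mid D_H(x)\mid\ind^{\mathrm{top}}(\theta(b))\mid\ind^{\mathrm{an}}(\theta(b))\mid\ind(\theta(b))\mid f(b).\]
The last divisibility holds because $b$ is one of the generators. So all these numbers are equal, and all three morphisms are injective by (I1).

In (1), one implication is Proposition~\ref{prop:axioms}. For the other we repeat the construction with infinitely many factors. Call an affine scheme \emph{pro-smooth} if its ring is a filtered colimit of smooth $\CC$-domains. On such a scheme, every finite \'etale cover, Azumaya algebra and equality of Brauer classes comes from a finite stage. So, given a $\Pi$-cover, we can add generators or relations at a finite stage and pull back. To stay affine, we use $Z_n=\SL_{n^2}/\PGL_n$, and we replace each $Y$ by an affine variety which is a Zariski-locally trivial affine-space bundle over it \cite{Jouanolou}.

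The resulting morphisms are smooth and affine, with geometrically connected fibres. The fibre product of any family of them is therefore pro-smooth, and inherits the $\Pi$-cover. The statements about Brauer groups in Lemma~\ref{lem:onto} hold for such a product, since each class comes from a finite subproduct at a finite stage.

Start with the spectrum of a field $k\supseteq\CC$ with a $\Pi$-cover, which is pro-smooth. Add relations killing every class in every $\Br(k_H)$. This gives a scheme $X$ with $\Br(X_H)=0$ for all $H$. Next add the generators indexed by $I$, and then the relations indexed by $J$, from the proof of Theorem~\ref{thm:fields}. We obtain an integral affine scheme $Y$ and a surjection $\theta\colon B\to\Br(Y_\bullet)$ with $\ind(\theta(b))\mid f(b)$.

The function field of $Y$ is purely transcendental over the field $K$ which that proof constructs from the function field of $X$. Purely transcendental extensions preserve indices, so $f(b)\mid\ind(\theta(b))$. Hence $\theta$ preserves indices, and it is an isomorphism by (I1).
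\end{proof}

\section{Examples}

By Propositions \ref{prop:axioms} and \ref{prop:generic} and Lemma~\ref{lem:upper}, the number $D_H(x)$ is the best bound on an index that can be drawn from given degrees and given linear relations, in any connected locally ringed topos. The simplest case is the example considered in \cite[Section 4]{AW3}. If $\alpha$ is represented by an algebra of degree $36$, its $2$-primary part is $9\alpha$, and the bound is $36/\gcd(36,9)=4$.

Next, coprimality is the only condition on $\ind(\alpha)$ and $\ind(\beta)$ which forces $\ind(\alpha+\beta)$ to be their product. In fact, $(n_1,n_2,n_3)$ occurs as the triple of indices of three classes with sum zero if and only if each $n_i$ divides the product of the other two. Necessity follows from (I2) and (I3). For sufficiency, take $\Gamma$ trivial, $\rho(1)=(1,1,1)$ and $x=(1,0,0)$. Then
\[D_1(x)=\gcd_{\lambda\in\ZZ}\ \frac{n_1}{\gcd(n_1,1+\lambda)}\cdot\frac{n_2}{\gcd(n_2,\lambda)}\cdot\frac{n_3}{\gcd(n_3,\lambda)}=n_1,\]
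because no prime divides both $\lambda$ and $1+\lambda$. The other two indices are found in the same way.

Once the group is not cyclic, the index can be very irregular. Choose any set of lines in $(\ZZ/p)^r$. Let $f$ equal $p$ on the non-zero vectors of these lines, $p^2$ on the other non-zero vectors, and $1$ at $0$. Conditions (I1)--(I3) hold. By Theorem~\ref{thm:exact}, $f$ is both the algebraic and the topological index on the Brauer group of a simply connected smooth projective variety.

For an example with covers, let $q$ be a connected double cover with involution $\sigma$. Let $\beta$ be a class of order $2$ on the cover with $\sigma\beta\ne\beta$, and write
\[\ind(\beta)=2^u,\qquad\ind(\beta+\sigma\beta)=2^v,\qquad\ind(q_*\beta)=2^w.\]
For $\Gamma=\ZZ/2$, the Mackey functor generated by $\beta$ is $S\mapsto\Hom_\Gamma(\ZZ[S],\ZZ[\Gamma])/2$. Writing out (I1)--(I5) for it shows that the triples which occur are exactly those with
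\[1\le v\le w\le\min(v+1,\,2u).\]

Finally, we consider the topos of $G$-sets for a finite group $G$, ringed by $\CC$. Its Brauer group is the Schur multiplier $\Hoh^2(G,\CC^\times)$. The index of a class is the greatest common divisor of the degrees of the projective representations with that class. Here too there are no relations beyond (I1)--(I3).

\begin{corollary}
Let $f$ be a function on a finite abelian group $B$ satisfying \textup{(I1)--(I3)}. There are a finite group $G$ and an embedding $B\to\Hoh^2(G,\CC^\times)$ under which $f$ is the index.
\end{corollary}

\begin{proof}
Use Theorem~\ref{thm:fields} to embed $B$ in $\Br(K)$ for a field $K\supseteq\CC$. The group $\Br(K)$ is the colimit of the groups $\Hoh^2(G,\QQ/\ZZ)=\Hoh^2(G,\CC^\times)$ over the finite quotients $G$ of the absolute Galois group of $K$. So the embedding lifts to one of these groups.

Each $b\in B$ has a splitting field of degree $f(b)$. After enlarging $G$, the lift of each $b$ therefore vanishes on a subgroup of index $f(b)$. Induction from this subgroup gives a projective representation of degree $f(b)$. Conversely, a homomorphism $G\to\PGL_r(\CC)$ with class $b$ is a Galois cocycle. It defines a central simple $K$-algebra of degree $r$ and class $b$, so $f(b)\mid r$.
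\end{proof}

\end{document}
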